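\documentclass[twoside,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{\sc Theorem}
\newtheorem{lem}[equation]{\sc Lemma}
\newtheorem{cor}[equation]{\sc Corollary}
\newtheorem{prop}[equation]{\sc Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newtheorem*{defin}{Definition}
\newtheorem*{ex}{Example}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\newcommand{\ldeg}{\leq_{\sf deg}}
\newcommand{\lhom}{\leq_{\sf hom}}
\newcommand{\lext}{\leq_{\sf ext}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\thispagestyle{empty}

\begin{center}
{\large\bf The closures of the similarity orbits of linear systems}

\bigskip
\parbox{10cm}{\footnotesize{\bf Abstract:}
A linear system
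$$\dot x=Ax+Bu,\qquad y=Cx$$
is a triple of matrices $(A,B,C)$, and the general linear group acts on
such triples by base change in the state space. The orbit closure problem
asks which systems are limits of systems similar to a given one.

We solve this problem over an algebraically closed field, for any number
of states, inputs and outputs. If there are $n$ states, then each orbit
closure is defined by at most $2n^2$ explicit rank conditions.
This extends the descriptions by Gerstenhaber and Hesselink for a single
matrix, and by Achar and Henderson for a nilpotent matrix with one vector.
It follows that the degeneration order and the hom-order agree for
linear systems, even though the underlying quiver is wild.}

\medskip
\parbox{10cm}{\footnotesize{\bf MSC 2020:} 14L30, 15A21, 16G20, 93B27.}

\medskip
\parbox{10cm}{\footnotesize{\bf Key words:} Linear system, Similarity,
Orbit closure, Nilpotent operator, Invariant subspace, Degeneration.}
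\end{center}

\section{Introduction}

The rank of a matrix can only drop in a limit. This observation gives
necessary conditions for one orbit of matrices to lie in the closure of
another. For a single square matrix the conditions are also sufficient,
while for two square matrices under simultaneous conjugation they are not.
Between the two cases lies the basic object of linear control theory,
a square matrix together with a list of vectors and a list of linear forms.
We show that here rank conditions still determine the orbit closures.

Let $k$ be an algebraically closed field of any characteristic, and fix
integers $n\geq1$ and $m,p\geq0$. A {\it system} with $n$ states, $m$ inputs
and $p$ outputs is a point $\Sigma=(A,B,C)$ in the affine space
$$\mathbb S\;=\;k^{n\times n}\times k^{n\times m}\times k^{p\times n}.$$
The group $\GL_n$ acts on $\mathbb S$ by {\it similarity},
$g\cdot\Sigma=(gAg^{-1},gB,Cg^{-1})$. We write $\mathcal O_\Sigma$ for the
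orbit of $\Sigma$ and define, using the Zariski topology,
$$\Sigma\ldeg\Sigma'\quad\Longleftrightarrow\quad
  \Sigma'\in\overline{\mathcal O}_\Sigma .$$
The {\it orbit closure problem} for linear systems, which goes back to
Khadr and Martin \cite{km}, is to describe this relation. The orbits are not
given by eigenvalues and discrete data alone. Already for $n=2$ and $m=p=1$,
infinitely many orbits have the zero system in their closure
(Section~\ref{section-siso}).

\subsection{A rank criterion}

Put $R=k[T]$, and $R_{c,j}=R/(T-c)^j$ for $c\in k$ and $j\geq 1$.
The {\it trajectories} of $\Sigma$ of type $(c,j)$ form the vector space
$$\mathcal B_{c,j}(\Sigma)\;=\;
  \big\{(x,u,y)\in R_{c,j}^n\oplus R_{c,j}^m\oplus R_{c,j}^p\;:\;
  Tx=Ax+Bu,\;\; y=Cx\big\}.$$
For $k=\mathbb C$ and $T=d/dt$, they correspond to the solutions of
$\dot x=Ax+Bu$, $y=Cx$ whose entries are $e^{ct}$ times a polynomial of
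degree less than $j$. Let $\mathcal E_{c,j}(\Sigma)$ be the space of all
pairs $(u,y)$ which occur in these trajectories. For a second system
$\Sigma'$ we define
$$[\Sigma,\Sigma']_{c,j}\;=\;\dim\big\{(x,u,y)\in\mathcal B_{c,j}(\Sigma')
  \;:\;(u,y)\in\mathcal E_{c,j}(\Sigma)\big\}.$$
This number measures the trajectories of $\Sigma'$ whose input and output
could also have come from $\Sigma$. In particular,
$[\Sigma,\Sigma]_{c,j}=\dim\mathcal B_{c,j}(\Sigma)$.

\begin{thm}\label{theorem-main}
For systems $\Sigma=(A,B,C)$ and $\Sigma'$ in $\mathbb S$, the following
are equivalent.
\begin{enumerate}
\item[(a)] $\Sigma\ldeg\Sigma'$.
\item[(b)] $[\Sigma,\Sigma]_{c,j}\leq[\Sigma,\Sigma']_{c,j}$
  for all $c\in k$ and all $j\geq1$.
\item[(c)] $[\Sigma,\Sigma]_{c,j}\leq[\Sigma,\Sigma']_{c,j}$
  for all eigenvalues $c$ of $A$ and all $1\leq j\leq 2n$.
\end{enumerate}
\end{thm}

For fixed $\Sigma$, the number $[\Sigma,\Sigma']_{c,j}$ is the nullity of a
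matrix whose entries are affine linear in $\Sigma'$, see (\ref{eq-phi}).
So the set $\overline{\mathcal O}_\Sigma$ is cut out by minors, and once the
eigenvalues of $A$ are known, membership can be decided with polynomially
many field operations. The bound $2n$ in (c) is best possible for every $n$.

\subsection{Systems without outputs}

The main step is the case $p=0$, where we call $\Sigma=(A,B)$ a {\it pair}.
View $V=k^n$ as an $R$-module on which $T$ acts by $A$, and let
$\beta:R^m\to V$ be the homomorphism which sends the standard basis to the
columns of $B$. Put
$$L_{c,j}\;=\;\beta^{-1}\big((A-c)^jV\big)\;\subseteq\;R^m.$$
A second pair $(A',B')$ defines a map $\beta':R^m\to V$ in the same way.

\begin{thm}\label{theorem-pairs}
The relation $(A,B)\ldeg(A',B')$ holds if and only if
\begin{equation}\label{eq-pairs}
\dim\big((A'-c)^jV+\beta'(L_{c,j})\big)\;\leq\;\rank\,(A-c)^j
\end{equation}
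for each eigenvalue $c$ of $A$ and each $j\geq 1$ up to the size of the
largest Jordan block of $A$ for $c$.
\end{thm}

\subsection{Systems as representations of a quiver}

Let $Q$ be the quiver with two vertices $\infty$ and $0$, a loop at $0$,
$m$ arrows $\infty\to0$ and $p$ arrows $0\to\infty$. It is wild unless
$m=p=0$. The systems in $\mathbb S$ are the representations of $Q$ with
$k$ at $\infty$ and $k^n$ at $0$, and two of them are isomorphic exactly
when they are similar. As usual, $\Sigma\lhom\Sigma'$ means that
$\dim\Hom(X,\Sigma)\leq\dim\Hom(X,\Sigma')$ for all finite dimensional
representations $X$ of $Q$.

\begin{thm}\label{theorem-hom}
The partial orders $\ldeg$ and $\lhom$ on the similarity classes in
$\mathbb S$ coincide.
\end{thm}

\subsection{Related results}

For $m=p=0$ we have $[\Sigma,\Sigma']_{c,j}=\dim\ker(A'-c)^j$, and
Theorem~\ref{theorem-main} is the description of the closure of a conjugacy
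class due to Gerstenhaber \cite{gerst} and Hesselink \cite{hess}.
The closest earlier result concerns the enhanced nilpotent cone, where
$m=1$, $p=0$ and $A$ is nilpotent. Its finitely many orbits are indexed by
bipartitions \cite{ah,travkin}, and Achar and Henderson \cite{ah} found
their closure order. For several vectors in one fixed module, that is, for
$p=0$ and $A'=A$, Theorem~\ref{theorem-pairs} reduces to the comparison of
heights known from abelian groups, see \cite{kaplansky} and in particular
Calvert, Dutta and Prasad \cite{cdp}. For arbitrary $m$ and $p$, the
invariant theory is treated in \cite{tannenbaum}, and the components of the
null cone were determined by Nishiyama and Ohta \cite{no}. To our knowledge
the closure order for general $n$ has not been described in any case with
$m+p\geq2$. This includes the case $m=p=1$, which amounts to the conjugation
action of $\GL_n$ on matrices of size $n+1$.

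The orders $\ldeg$ and $\lhom$ agree for tame quivers (Bongartz
\cite{bongartz}) and for algebras of finite representation type (Zwara
\cite{zwara}). An example of Carlson, reported in \cite{riedtmann}, shows
that they differ for two square matrices. So Theorem~\ref{theorem-hom}
becomes false if a second loop is added to $Q$.

Our proof shows that an auxiliary complete intersection is irreducible, by
estimating the dimensions of its strata. This strategy was used for
conjugacy classes by Kraft and Procesi \cite{kp}. Our variety is different
from theirs, and we control its strata with the dimension bound of
Spaltenstein \cite{spaltenstein} and Steinberg \cite{steinberg}.

\subsection{Organization of this paper}

In Section~\ref{section-modules} we attach an $R$-module to each system,
prove that the rank conditions are necessary, and collect three lemmas on
nilpotent operators.

In Section~\ref{section-pairs} we study the auxiliary variety and prove
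Theorem~\ref{theorem-pairs}.

In Section~\ref{section-outputs} we replace outputs by additional inputs
and obtain Theorem~\ref{theorem-main}. We then give examples with one input
and one output.

In Section~\ref{section-orders} we deduce Theorem~\ref{theorem-hom}, and we
show that short exact sequences do not account for all degenerations.

\section{Systems, modules and flags}\label{section-modules}

We first express the numbers $[\Sigma,\Sigma']_{c,j}$ in terms of
$R$-modules. Then we turn to chains of subspaces which are shifted by a
nilpotent operator.

\subsection{The module of a system}

\begin{notation}
For $\Sigma=(A,B,C)$ let
$$M\;=\;(R^n\oplus R^p)\,\big/\,\big\{((T-A)x,\,-Cx)\;:\;x\in R^n\big\}.$$
Division by $T-A$ shows that each class has a unique representative in
$k^n\oplus R^p$. Thus
\begin{equation}\label{eq-module}
M=k^n\oplus R^p\qquad\text{with}\qquad T(v,f)=(Av,\;Cv+Tf).
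\end{equation}
Let $\beta:R^m\oplus R^p\to M$ be the homomorphism which sends $(u,y)$ to the
class of $(Bu,-y)$, and put $L_{c,j}=\beta^{-1}((T-c)^jM)$. For $p=0$ this
is the notation of Theorem~\ref{theorem-pairs}. The module and the map given
by $\Sigma'=(A',B',C')$ are denoted by $M'$ and $\beta'$. The submodules
$L_{c,j}$ always refer to $\Sigma$.
\end{notation}

\begin{lem}\label{lemma-bracket}
Let $c\in k$ and $j\geq1$.
\begin{enumerate}
\item[(a)] The difference $[\Sigma,\Sigma']_{c,j}-[\Sigma,\Sigma]_{c,j}$ equals
$$\dim\frac{M'}{(T-c)^jM'+\beta'(L_{c,j})}\;-\;\dim\frac{M}{(T-c)^jM}.$$
\item[(b)] If $\Sigma\ldeg\Sigma'$, then this difference is nonnegative.
\end{enumerate}
\end{lem}

\begin{proof}
A pair $(u,y)$ lies in $L_{c,j}$ if and only if $(Bu,-y)$ is congruent
modulo $(T-c)^j$ to $((T-A)x,-Cx)$ for some $x$. Hence $L_{c,j}$ is the
preimage of $\mathcal E=\mathcal E_{c,j}(\Sigma)$ in $R^m\oplus R^p$.
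Consider the linear map
\begin{equation}\label{eq-phi}
\begin{aligned}
\Phi_{\Sigma'}:\;R_{c,j}^n\oplus\mathcal E&\;\longrightarrow\;
   R_{c,j}^n\oplus R_{c,j}^p,\\
(x,u,y)&\;\longmapsto\;\big((T-A')x-B'u,\;\;y-C'x\big).
\end{aligned}
\end{equation}
Its kernel has dimension $[\Sigma,\Sigma']_{c,j}$, and its cokernel is
$M'/((T-c)^jM'+\beta'(L_{c,j}))$. For $\Sigma'=\Sigma$ the cokernel is
$M/(T-c)^jM$. The source and the target do not depend on $\Sigma'$, so
neither does the difference between the dimensions of kernel and cokernel.
This gives (a).

The function $\Sigma'\mapsto\dim\ker\Phi_{\Sigma'}$ is upper semicontinuous
on $\mathbb S$. It is constant on orbits, since $(x,u,y)\mapsto(gx,u,y)$
maps $\ker\Phi_{\Sigma'}$ onto $\ker\Phi_{g\cdot\Sigma'}$. This gives (b).
\end{proof}

The lemma proves the implication (a)$\,\Rightarrow\,$(b) in
Theorem~\ref{theorem-main} and the necessity of (\ref{eq-pairs}) in
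Theorem~\ref{theorem-pairs}.

\subsection{Adapted chains of subspaces}\label{section-chains}

\begin{notation}
Let $A$ be a nilpotent operator on $V=k^n$, and let $e\geq1$ be minimal
with $A^e=0$. We put
$$V_j=A^jV,\qquad v_j=\dim V_j/V_{j+1}.$$
Since $A$ maps $V_{j-1}/V_j$ onto $V_j/V_{j+1}$, we have $v_{j-1}\geq v_j$.
Recall that the conjugacy class of $A$ has dimension $n^2-\sum_j v_j^2$.
\end{notation}

\begin{defin}
A chain of subspaces $V=F_0\supseteq F_1\supseteq\cdots\supseteq F_s$ is
{\it adapted} to an operator $X$ if $XF_j\subseteq F_{j+1}$ for all $j<s$.
Its {\it layers} are the spaces $F_j/F_{j+1}$ for $j<s$; they may be zero.
The chain is a {\it flag} if $F_s=0$.
\end{defin}

\begin{lem}\label{lemma-enlarge}
Let $F_0\supseteq\cdots\supseteq F_e$ be a flag adapted to an operator $X$,
with $\dim F_j\leq\dim V_j$ for all $j$. Then there is a flag
$G_0\supseteq\cdots\supseteq G_e$ adapted to $X$ with $F_j\subseteq G_j$ and
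$\dim G_j=\dim V_j$ for all $j$.
\end{lem}

\begin{proof}
Put $b_j=\dim V_j-\dim F_j$, so $b_0=b_e=0$. We use induction on
$\sum b_j$. If the sum is positive, let $j$ be the smallest index for which
$b_j$ is maximal. Then $0<j<e$ and $b_{j-1}<b_j\geq b_{j+1}$, so
$$\dim\frac{F_{j-1}}{F_j}-\dim\frac{F_j}{F_{j+1}}
  \;=\;(v_{j-1}-v_j)+(2b_j-b_{j-1}-b_{j+1})\;>\;0.$$
Hence the map $F_{j-1}/F_j\to F_j/F_{j+1}$ induced by $X$ is not injective.
Choose $w\in F_{j-1}\setminus F_j$ with $Xw\in F_{j+1}$ and replace $F_j$
by $F_j+kw$. The new flag is adapted to $X$, and $b_j$ has dropped by one.
\end{proof}

The next two lemmas are known; we include the short proofs. The first is
the bound from \cite{spaltenstein,steinberg}, stated for chains which need
not end in zero.

\begin{lem}\label{lemma-spaltenstein}
The variety of chains $F_0\supseteq\cdots\supseteq F_e$ which are adapted
to $A$ and have layers of dimensions $f_0,\ldots,f_{e-1}$ is empty or has
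dimension at most
$$\tfrac12\Big(\sum_j v_j^2-\sum_j f_j^2\Big).$$
\end{lem}

\begin{proof}
The subspace $F_e$ is invariant since $AF_e\subseteq AF_{e-1}\subseteq F_e$.
So each chain can be continued to an adapted flag by adding layers of
dimension one. Adding such layers lowers the bound, hence it suffices to
prove the bound for the variety $\mathbb F$ of adapted flags, of any length,
with given layer dimensions $f_j$.

For a flag $F$ of this type, let $\mathfrak p_F$ be the algebra of operators
which preserve $F$, and let $\mathfrak n_F$ be the space of operators to
which $F$ is adapted. Then $\mathfrak n_F=\mathfrak p_F^\perp$ for the trace
form. Let $Z$ be the variety of triples $(X,F,G)$ with
$X\in\mathfrak n_F\cap\mathfrak n_G=(\mathfrak p_F+\mathfrak p_G)^\perp$.
The group $\GL_n$ has finitely many orbits on pairs of flags, and the part
of $Z$ over the orbit of $(F,G)$ has dimension
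$$\big(n^2-\dim(\mathfrak p_F\cap\mathfrak p_G)\big)
 +\big(n^2-\dim(\mathfrak p_F+\mathfrak p_G)\big)
 =2(n^2-\dim\mathfrak p_F).$$
So $\dim Z=n^2-\sum f_j^2$. If $\mathbb F$ is not empty, then the triples
with $X$ conjugate to $A$ form a subset of $Z$ of dimension
$n^2-\sum v_j^2+2\dim\mathbb F$. The claim follows.
\end{proof}

The second lemma says that maps which do not decrease heights can be
extended, compare \cite{kaplansky,cdp}. We view $V$ as an $R$-module via $A$.

\begin{lem}\label{lemma-extend}
Let $U\subseteq V$ be a submodule and $\varphi:U\to V$ a homomorphism with
$\varphi(U\cap V_j)\subseteq V_j$ for all $j$. Then $\varphi$ extends to an
endomorphism of the module $V$.
\end{lem}

\begin{proof}
Write the target as a direct sum of modules $R/(T^a)$. The component
$U\to R/(T^a)$ of $\varphi$ vanishes on $U\cap V_a$, so it is defined on the
submodule $(U+V_a)/V_a$ of $V/V_a$. It extends to $V/V_a$ because this is
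a module over the self-injective ring $R/(T^a)$.
\end{proof}

\section{The orbit closures for pairs}\label{section-pairs}

This section contains the proof of Theorem~\ref{theorem-pairs}. The rank
conditions place $(A',B')$ in the image of a variety $\mathbb Y$, and the
main work is to show that $\mathbb Y$ has a dense orbit.

\subsection{A variety of filtered maps}

We keep the notation of Section~\ref{section-chains}. Let $U\subseteq V$ be
an $A$-invariant subspace with inclusion map $\iota$, and put
$$U_j=U\cap V_j,\qquad u_j=\dim U_j/U_{j+1}.$$
Let $P\subseteq\GL_n$ be the stabilizer of the flag
$V_0\supseteq\cdots\supseteq V_e$, and let $\mathfrak n$ be the space of
operators to which this flag is adapted. For $s=0,1$ put
$$H^s=\big\{\varphi\in\Hom_k(U,V)\;:\;\varphi(U_j)\subseteq V_{j+s}
  \text{ for all } j\big\}.$$
With indices running from $0$ to $e-1$, we have
$$\dim\mathfrak n=\sum_{i<j}v_iv_j,\qquad
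  \dim H^0=\sum_{i\leq j}u_iv_j,\qquad
  \dim H^1=\sum_{i<j}u_iv_j.$$
We study the variety
$$\mathbb Y\;=\;\big\{(X,\varphi)\in\mathfrak n\times H^0\;:\;
  X\varphi=\varphi A|_U\big\}.$$
It contains the point $(A,\iota)$, and $P$ acts on it by
$g\cdot(X,\varphi)=(gXg^{-1},g\varphi)$. Set
$$d\;=\;\dim\mathfrak n+\sum_ju_jv_j.$$

\begin{lem}\label{lemma-lower}
Every irreducible component of $\mathbb Y$ has dimension at least $d$.
\end{lem}

\begin{proof}
Since $AU_j\subseteq U_{j+1}$, the map $X\varphi-\varphi A|_U$ lies in $H^1$
for every $(X,\varphi)\in\mathfrak n\times H^0$. So $\mathbb Y$ is defined in
the affine space $\mathfrak n\times H^0$ by $\dim H^1$ equations, and
$\dim\mathfrak n+\dim H^0-\dim H^1=d$.
\end{proof}

For $(X,\varphi)\in\mathbb Y$ and $0\leq j\leq e$ we have
$\varphi^{-1}(V_j)\supseteq U_j$. Given a sequence $a=(a_0,\ldots,a_e)$ of
nonnegative integers with $a_0=0$, define
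$$\mathbb Y_a=\big\{(X,\varphi)\in\mathbb Y\;:\;
  \dim\varphi^{-1}(V_j)=\dim U_j+a_j\text{ for all }j\big\}.$$
These sets are locally closed, finitely many of them are nonempty, and they
partition $\mathbb Y$. The set $\mathbb Y_0$ is open and contains $(A,\iota)$.

\begin{lem}\label{lemma-upper}
If $\mathbb Y_a$ is not empty, then
$$\dim\mathbb Y_a\;\leq\;d-\tfrac12\sum_{j=0}^{e-1}(a_j-a_{j+1})^2.$$
In particular, $\dim\mathbb Y_a<d$ for $a\neq0$.
\end{lem}

\begin{proof}
Put $\delta_j=a_j-a_{j+1}$. To a point $(X,\varphi)\in\mathbb Y_a$ we attach
the subspaces
$$U'_j=\varphi^{-1}(V_j)\subseteq U,\qquad F_j=V_j+U'_j\subseteq V
  \qquad(0\leq j\leq e).$$
Here $U'_0=U$ and $U'_e=\ker\varphi$. From $\varphi A|_U=X\varphi$ and
$X\in\mathfrak n$ we get $AU'_j\subseteq U'_{j+1}$ for $j<e$. Hence the chain
$F$ is adapted to the fixed operator $A$. As $U'_j\cap V_j=U_j$, we have
$\dim F_j=\dim V_j+a_j$, so the layers of $F$ have dimensions
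$v_j+\delta_j$. All these dimensions are constant on $\mathbb Y_a$, so
$(X,\varphi)\mapsto F$ is a morphism. By Lemma~\ref{lemma-spaltenstein}, the
dimension of its image is at most
\begin{equation}\label{eq-base}
\tfrac12\sum_j\big(v_j^2-(v_j+\delta_j)^2\big)
 \;=\;-\sum_j\delta_jv_j-\tfrac12\sum_j\delta_j^2 .
\end{equation}

Next we bound the dimension of a nonempty fiber. By the modular law,
$U\cap F_j=U_j+U'_j=U'_j$, so the subspaces $U'_j$ are constant on the fiber.
Put $u'_j=\dim U'_j/U'_{j+1}=u_j+\delta_j$, and choose for each $i<e$ a list
of $u'_i$ vectors in $U'_i$ which is a basis modulo $U'_{i+1}$. The map
$\varphi$ vanishes on $U'_e$, and it sends the $i$-th list to vectors in
$V_i$ which are linearly independent modulo $V_{i+1}$. Thus $\varphi$ varies
in a vector space of dimension $\sum_{i\leq j}u'_iv_j$.

Fix $\varphi$. For each $i$, complete the image of the $i$-th list by
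$v_i-u'_i$ further vectors to a basis of $V_i$ modulo $V_{i+1}$. Together
these vectors form a basis of $V$. The operator $X$ is prescribed on
$\varphi(U)$ by the equation $X\varphi=\varphi A|_U$, and it sends the
further vectors in $V_i$ into $V_{i+1}$. So $X$ varies in an affine space of
dimension $\sum_{i<j}(v_i-u'_i)v_j$. Altogether the fiber has dimension at most
\begin{equation}\label{eq-fiber}
\sum_{i\leq j}u'_iv_j+\sum_{i<j}(v_i-u'_i)v_j
 \;=\;\dim\mathfrak n+\sum_ju'_jv_j\;=\;d+\sum_j\delta_jv_j .
\end{equation}
The sum of (\ref{eq-base}) and (\ref{eq-fiber}) is the stated bound. If
$a\neq0$, then some $\delta_j$ is nonzero because $a_0=0$.
\end{proof}

\begin{prop}\label{prop-dense}
The $P$-orbit of $(A,\iota)$ is dense in $\mathbb Y$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lemma-lower} and~\ref{lemma-upper}, every irreducible
component of $\mathbb Y$ meets the open set $\mathbb Y_0$. So $\mathbb Y_0$
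is dense in $\mathbb Y$.

If $(X,\varphi)\in\mathbb Y_0$, then $\varphi$ embeds each $U_j/U_{j+1}$ in
$V_j/V_{j+1}$. By completing bases layer by layer we find $g\in P$ with
$\varphi=g\iota$. Hence $\mathbb Y_0$ is the image of the product of $P$ with
the affine space $\{X\in\mathfrak n:X|_U=A|_U\}$, and so it is irreducible.
The subset $\mathbb Y^\circ\subseteq\mathbb Y_0$ on which $XV_j=V_{j+1}$ holds
for all $j$ is open and contains $(A,\iota)$. Therefore $\mathbb Y^\circ$ is
dense in $\mathbb Y$.

It remains to see that each $(X,\varphi)\in\mathbb Y^\circ$ is in the closure
of the orbit of $(A,\iota)$. We have $X^jV=V_j$ for all $j$, so $X=gAg^{-1}$
for some $g\in\GL_n$. This $g$ lies in $P$ since $gV_j=X^jV=V_j$. Thus we may
assume $X=A$. By Lemma~\ref{lemma-extend}, $\varphi=h\iota$ for an operator
$h$ which commutes with $A$. For all but finitely many $t\in k$, the operator
$h+t$ is invertible. It commutes with $A$, so it lies in $P$, and it sends
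$(A,\iota)$ to $(A,\varphi+t\iota)$. Hence the whole line
$\{(A,\varphi+t\iota):t\in k\}$ lies in the closure of the orbit.
\end{proof}

\subsection{The rank conditions are sufficient}

\begin{proof}[Proof of Theorem~\ref{theorem-pairs}]
Necessity was shown in Lemma~\ref{lemma-bracket}, so we assume
(\ref{eq-pairs}).

Suppose first that $A$ is nilpotent. We use the notation above with
$U=\beta(R^m)$, so that $U_j=\beta(L_{0,j})$. For $j=e$, condition
(\ref{eq-pairs}) says that $(A')^e=0$ and that $\beta'$ vanishes on
$L_{0,e}=\ker\beta$. Hence $\beta'=\varphi\beta$ for a linear map
$\varphi:U\to V$, and this map satisfies $A'\varphi=\varphi A|_U$. The subspaces
$$F_j\;=\;(A')^jV+\beta'(L_{0,j})\;=\;(A')^jV+\varphi(U_j)
  \qquad(1\leq j\leq e),$$
together with $F_0=V$, form a flag adapted to $A'$. By (\ref{eq-pairs}) we
have $\dim F_j\leq\dim V_j$, so Lemma~\ref{lemma-enlarge} yields a flag $G$
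adapted to $A'$ with $\varphi(U_j)\subseteq G_j$ and $\dim G_j=\dim V_j$.
After replacing $(A',B')$ by a similar pair, we may assume $G_j=V_j$ for
all $j$. Then $(A',\varphi)\in\mathbb Y$.

The columns of $B$ lie in $U$, so $(X,\psi)\mapsto(X,\psi B)$ defines a
$P$-equivariant morphism from $\mathbb Y$ to the space of pairs. It sends
$(A,\iota)$ to $(A,B)$ and $(A',\varphi)$ to $(A',B')$.
Proposition~\ref{prop-dense} now gives $(A,B)\ldeg(A',B')$.

If $A$ has a single eigenvalue $c$, the same argument applies to $A-c$ and
$A'-c$, with $T-c$ as the variable.

In general, let $V(c)$ and $V'(c)$ be the generalized eigenspaces of $A$ and
$A'$. Condition (\ref{eq-pairs}) for the largest $j$ shows that
$\dim V'(c)\geq\dim V(c)$ for each eigenvalue $c$ of $A$. The right hand sides
add up to $n$, so equality holds throughout, and after a similarity we may
assume $V'(c)=V(c)$ for all $c$. Let $\beta_c$ and $\beta'_c$ be the components
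of $\beta$ and $\beta'$ in $V(c)$. Both $A-c$ and $A'-c$ are invertible on the
other generalized eigenspaces. Hence $L_{c,j}=\beta_c^{-1}((A-c)^jV(c))$, and
(\ref{eq-pairs}) is equivalent to
$$\dim\big((A'-c)^jV(c)+\beta'_c(L_{c,j})\big)\;\leq\;\dim\,(A-c)^jV(c).$$
By the previous case, the component of $(A',B')$ on $V(c)$ lies in the closure
of the $\GL(V(c))$-orbit of the component of $(A,B)$. So $(A',B')$ lies in the
closure of the orbit of $(A,B)$ under $\prod_c\GL(V(c))$.
\end{proof}

\section{The orbit closures for systems with outputs}\label{section-outputs}

A finite dimensional factor of the module $M$ is a pair with $m+p$ inputs.
We apply Theorem~\ref{theorem-pairs} to this pair, and then recover the
system from the pair by a morphism.

\subsection{From outputs to inputs}

\begin{proof}[Proof of Theorem~\ref{theorem-main}]
By Lemma~\ref{lemma-bracket}, (a) implies (b), and (c) is a special case of
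(b). We assume (c) and prove (a).

\smallskip
{\it Step 1: Two pairs.} Let $q=\prod_c(T-c)^n$, where $c$ runs over the
distinct eigenvalues of $A$. By (\ref{eq-module}), the modules $M$ and $M'$
have the same underlying space $k^n\oplus R^p$, and both contain the free
module $R^p$ as a submodule. As $q(A)=0$, we have $qM\subseteq R^p$. So the
submodule $\Lambda=q^2M$ of $M$ satisfies
$$q^2R^p\;\subseteq\;\Lambda\;\subseteq\;qR^p,$$
and it is a submodule of $M'$, too. The spaces $D=R^p/\Lambda$ and
$W=k^n\oplus D$ have finite dimension. Let $z$ be the pair on $W$ which
consists of the action of $T$ on $M/\Lambda$ and of the $m+p$ images of the
standard basis vectors under $\beta$. Define $z'$ in the same way from
$M'/\Lambda$ and $\beta'$.

The module $M/\Lambda$ is annihilated by $q^2$. So each eigenvalue $c$ of the
operator in $z$ is an eigenvalue of $A$, and its Jordan blocks have size at
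most $2n$. For such $c$ and $j\leq2n$ we have $\Lambda\subseteq(T-c)^jM$.
Therefore the submodule $L_{c,j}$ is the same for $z$ as for $\Sigma$. It
contains $0\oplus\Lambda$, so $\Lambda\subseteq\beta'(L_{c,j})$. It follows
that neither of the two factor modules in Lemma~\ref{lemma-bracket}(a) changes
when $M$ and $M'$ are replaced by $M/\Lambda$ and $M'/\Lambda$. Thus (c) gives
the inequalities (\ref{eq-pairs}) for $z$ and $z'$. By
Theorem~\ref{theorem-pairs}, $z'$ lies in the closure $Z$ of the
$\GL(W)$-orbit of $z$.

\smallskip
{\it Step 2: A morphism to $\mathbb S$.} For a pair $w=(X,Y)$ in $Z$, view $W$
as an $R$-module via $X$. Consider the homomorphism $R^p\to W$ which sends the
standard basis to the negatives of the last $p$ columns of $Y$. It vanishes on
$\Lambda$, since this is a closed condition which holds on the orbit of $z$.
We obtain a linear map $\iota_w:D\to W$ which depends regularly on $w$ and
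satisfies
$$X\iota_w=\iota_wT,\qquad \iota_{g\cdot w}=g\,\iota_w\quad(g\in\GL(W)).$$
For $w=z$ and for $w=z'$, the map $\iota_w$ is the inclusion of $D$.

Let $g_w\in\End_k(W)$ be the identity on $k^n$ and equal to $\iota_w$ on $D$.
The set $Z^\circ$ of all $w\in Z$ for which $g_w$ is invertible is open in $Z$
and contains $z'$. For $w\in Z^\circ$ put $w^\circ=g_w^{-1}\cdot w$. Then
$\iota_{w^\circ}$ is the inclusion, so with respect to $W=k^n\oplus D$ the
operator and the first $m$ columns of $w^\circ$ have the form
$$\begin{pmatrix}A_w&0\\ \gamma_w&T\end{pmatrix}
  \qquad\text{and}\qquad\begin{pmatrix}B_w\\ *\end{pmatrix}.$$
Compose $\gamma_w:k^n\to D$ with the projection $D\to R^p/qR^p$, and write the
result as $\sum_{i<\deg q}\gamma_{w,i}T^i$ with
$\gamma_{w,i}\in k^{p\times n}$. We define a morphism
$$\pi:Z^\circ\to\mathbb S,\qquad \pi(w)=(A_w,B_w,C_w)
  \quad\text{where}\quad C_w=\sum_i\gamma_{w,i}A_w^i .$$
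Since $g_{z'}=1$, formula (\ref{eq-module}) shows that $\pi(z')=\Sigma'$.

\smallskip
{\it Step 3: The orbit of $z$ is mapped to the orbit of $\Sigma$.} Suppose
that $w\in Z^\circ$ is similar to $z$, say $w^\circ=h\cdot z$. From
$\iota_{w^\circ}=h\iota_z$ we see that $h$ is the identity on $D$, so
$$h=\begin{pmatrix}g&0\\ \eta&1\end{pmatrix}
  \qquad\text{with } g\in\GL_n,\;\;\eta\in\Hom_k(k^n,D).$$
Comparing blocks in $w^\circ=h\cdot z$ yields
$$A_wg=gA,\qquad B_w=gB,\qquad \gamma_wg=C+\eta A-T\eta .$$
For a polynomial matrix $F=\sum F_iT^i\in R^{p\times n}$ put
$F\langle A\rangle=\sum F_iA^i$. As $q(A)=0$, this depends only on the class
of $F$ modulo $q$, so it is defined for each linear map $F:k^n\to D$.
Moreover $(\eta A)\langle A\rangle=\eta\langle A\rangle A=(T\eta)\langle A\rangle$.
Therefore
$$C_wg\;=\;\sum_i\gamma_{w,i}\,gA^i\;=\;(\gamma_wg)\langle A\rangle
  \;=\;(C+\eta A-T\eta)\langle A\rangle\;=\;C,$$
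and $\pi(w)=g\cdot\Sigma$. The pairs similar to $z$ are dense in $Z^\circ$.
We conclude that $\Sigma'=\pi(z')$ lies in $\overline{\mathcal O}_\Sigma$.
\end{proof}

\begin{rem}
For $k=\mathbb C$, the Zariski closure of an orbit is also its Euclidean
closure. We make no claim about Euclidean closures of real orbits, as the
dimension argument in Proposition~\ref{prop-dense} needs an algebraically
closed field.
\end{rem}

\subsection{One input and one output}\label{section-siso}

In the following examples $m=p=1$, and all operators are nilpotent, so only
$c=0$ matters. We specify a system by the equations for its trajectories.
The first example shows that the bound $2n$ in Theorem~\ref{theorem-main}
cannot be lowered.

\begin{ex}
Let $\Sigma$ and $\Sigma'$ both have the state equations $Tx_i=x_{i+1}$ for
$i<n$ and $Tx_n=u$. The output is $y=x_1$ for $\Sigma$, and $y=x_1+x_n$ for
$\Sigma'$. In both cases a trajectory is given by an arbitrary element
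$x_1\in R_{0,j}$. The space $\mathcal E_{0,j}(\Sigma)$ is defined by
$u=T^ny$, and a trajectory of $\Sigma'$ satisfies this equation if and only if
$T^{2n-1}x_1=0$. So
$$[\Sigma,\Sigma]_{0,j}=j,\qquad[\Sigma,\Sigma']_{0,j}=\min\{j,2n-1\},$$
and the first inequality to fail is the one for $j=2n$.
\end{ex}

Next we see that a continuous parameter may be lost in a degeneration, or it
may be preserved.

\begin{ex}
For $s\in k$ consider the system with two states
$$\Sigma_s:\qquad Tx_1=0,\quad Tx_2=x_1+u,\quad y=sx_1.$$
Its matrices satisfy $BC=sA\neq0$ for $s\neq 0$, and $BC=0\neq A$ for $s=0$.
So the $\Sigma_s$ are pairwise not similar. Rescaling the two states shows that
each of them degenerates to the zero system. We write $J_a$ for a nilpotent
Jordan block of size $a$ with zero input and output matrices.

For $t\neq0$ let
$$\Theta_t:\qquad Tx_1=0,\quad Tx_2=x_1,\quad Tx_3=x_2+u,\quad y=tx_2.$$
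A trajectory is given by $x_2$ with $T^2x_2=0$ and an arbitrary $x_3$. Hence
$[\Theta_t,\Theta_t]_{0,j}=j+\min\{j,2\}$ and
$$\mathcal E_{0,j}(\Theta_t)=\big\{(u,y)\;:\;T^2y=0,\;\;
  u+t^{-1}y\in TR_{0,j}\big\}.$$
The trajectories of $\Sigma_s\oplus J_1$ form a space of dimension $j+2$.
For $j\geq2$ they all have $(u,y)\in\mathcal E_{0,j}(\Theta_t)$, since $Tx_1=0$
forces $x_1\in TR_{0,j}$. For $j=1$ this holds at least on the two-dimensional
subspace $x_1=0$. By Theorem~\ref{theorem-main},
$$\Theta_t\;\ldeg\;\Sigma_s\oplus J_1\qquad\text{for all } s
  \text{ and all } t\neq0.$$

Now take $\Sigma=\Sigma_t\oplus J_3\oplus J_1$ and
$\Sigma'=\Sigma_s\oplus J_2\oplus J_2$. The space $\mathcal E_{0,1}(\Sigma)$ is
the line $y=-tu$. We have $[\Sigma,\Sigma]_{0,1}=4$, whereas
$[\Sigma,\Sigma']_{0,1}=3$ if $s\neq t$. Since $J_3\oplus J_1$ degenerates to
$J_2\oplus J_2$, the relation $\Sigma\ldeg\Sigma'$ holds if and only if $s=t$.
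\end{ex}

\section{The algebraic orders for systems}\label{section-orders}

For representations of a quiver one has the implications
$$\lext\quad\Longrightarrow\quad\ldeg\quad\Longrightarrow\quad\lhom,$$
see \cite{riedtmann,bongartz}. Here $\lext$ is the partial order generated by
passing from the middle term of a short exact sequence to the sum of its end
terms. We show that for systems the second implication can be reversed, while
the first one cannot.

\subsection{The hom-order implies the degeneration order}

\begin{proof}[Proof of Theorem~\ref{theorem-hom}]
Suppose $\Sigma\lhom\Sigma'$, and fix $c$ and $j$. Expand $x\in R_{c,j}^n$ in
powers of $T-c$, and expand $(u,y)$ in a basis of $\mathcal E_{c,j}(\Sigma)$.
Then the source of the map (\ref{eq-phi}) consists of tuples of $j$ vectors at
the vertex $0$ and $\dim\mathcal E_{c,j}(\Sigma)$ scalars at the vertex
$\infty$. The kernel is defined by finitely many linear relations between the
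members of such a tuple and their images under the arrows of $Q$. The
coefficients of these relations depend only on $\Sigma$, $c$ and $j$.

Let $X$ be the module over the path algebra $kQ$ with these generators and
relations. Then $\dim\Hom(X,\Theta)=[\Sigma,\Theta]_{c,j}$ for every system
$\Theta\in\mathbb S$. The annihilator $I$ of $\Sigma\oplus\Sigma'$ has finite
codimension in $kQ$. So $X/IX$ has finite dimension, and it has the same
homomorphisms to $\Sigma$ and to $\Sigma'$ as $X$. Hence
$[\Sigma,\Sigma]_{c,j}\leq[\Sigma,\Sigma']_{c,j}$, and
Theorem~\ref{theorem-main} gives $\Sigma\ldeg\Sigma'$.
\end{proof}

Direct summands can be cancelled in the hom-order, so we obtain:

\begin{cor}
Let $\Sigma,\Sigma'\in\mathbb S$, and let $N$ be a finite dimensional
representation of $Q$. If $\Sigma\oplus N$ degenerates to $\Sigma'\oplus N$,
then $\Sigma\ldeg\Sigma'$.\qed
\end{cor}

\subsection{A degeneration to an indecomposable system}

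The orders $\lext$ and $\ldeg$ already differ on the enhanced nilpotent cone.

\begin{ex}
Let $n=4$, $m=1$ and $p=0$. Let $\Sigma$ be given by the module $V=R/(T^4)$
with the vector $T^2$, and $\Sigma'$ by the module $V'=R/(T^3)\oplus R/(T)$
with the vector $b=(T,1)$. For $j=1,2,3,4$ the ideals $L_{0,j}$ are $R$, $R$,
$(T)$, $(T^2)$, and the subspaces $T^jV'+L_{0,j}\,b$ have dimensions
$3,2,1,0$. These are the dimensions of the $T^jV$, so $\Sigma\ldeg\Sigma'$ by
Theorem~\ref{theorem-pairs}.

If $\Sigma'$ were decomposable, then $b$ would lie in a direct summand of $V'$
isomorphic to $R/(T)$ or to $R/(T^3)$. The first is impossible as $Tb\neq0$.
In the second case $T^2b=0$ would force $b\in TV'$, which is false.
So $\Sigma'$ is indecomposable. Since it is not isomorphic to $\Sigma$, the
relation $\Sigma\lext\Sigma'$ does not hold.
\end{ex}

\end{document}
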